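\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\overline{\mathbb{D}}}
\newcommand{\lam}{\lambda}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\Div}{\mathsf{Div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Limiting spectra of Toeplitz matrices:\\ an equilibrium problem in one variable,\\ universality and undecidability in two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
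We ask how far the theory of Schmidt and Spitzer on the eigenvalues of large non-Hermitian Toeplitz matrices can be extended. In one variable it extends to every rational matrix symbol. Along arithmetic progressions, and apart from a set of sizes of density zero, the eigenvalue distribution has a limit described by a vector equilibrium problem.

Our main results show that there is no such theory in two variables. Every compact subset of the closed unit disk that contains the origin and the unit circle is the limiting spectrum for a member of one fixed pencil of banded matrix symbols. For integer symbols it is undecidable whether the eigenvalue distribution converges, and when it does, no algorithm finds the limit. In three variables we characterize the rotation invariant limits on an annulus. In five variables the result on limiting spectra holds, locally, for scalar symbols.
\end{abstract}

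\section{Introduction}

Let $f$ be a bounded $r\times r$ matrix function on the torus $\T^d$, with Fourier coefficients $f_k$, $k\in\Z^d$. It is the \emph{symbol} of the \emph{$d$-level block Toeplitz matrices}
\begin{equation}\label{def:T}
T_n(f)=\big(f_{x-y}\big)_{x,y\in\{0,\ldots,n-1\}^d},
\end{equation}
which have order $rn^d$. We call $f$ \emph{scalar} if $r=1$, and \emph{banded} if it is a Laurent polynomial. Our subject is the behavior for large $n$ of the spectrum $\spec T_n(f)$ and of the probability measure
\begin{equation}\label{def:nu}
\nu_n(f)=\frac1{rn^d}\sum_{\lam\in\spec T_n(f)}\delta_\lam ,
\end{equation}
in which algebraic multiplicities are counted. For Hermitian $f$ the measures $\nu_n(f)$ always converge, and the limit is the distribution of the eigenvalues of $f(z)$, $z\in\T^d$; see \cite{Tilli}. Without that assumption the answer is quite different.\smallskip

We begin with what is known for $d=1$. For scalar banded symbols, P.~Schmidt and F.~Spitzer \cite{SS} proved that the spectra converge to a finite union of analytic arcs. These arcs are found by comparing the moduli of the roots of $f(z)=\lam$; see \cite{BC} for a recent algorithm. I.I.~Hirschman \cite{Hir} found the limit of $\nu_n(f)$. K.M.~Day \cite{Day} treated scalar rational symbols, for which point masses can appear. Duits and Kuijlaars \cite{DK} identified Hirschman's measure with one component of the minimizer of a vector energy. Delvaux and Duits \cite{DD} did the same for Day's measure, by adding attracting point charges to the energy.

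For banded matrix symbols in one variable, the limiting set and measure were found by H.~Widom \cite{Widom} and the equilibrium problem by Delvaux \cite{Del}. Both papers impose non-degeneracy hypotheses. Singular outer blocks are the subject of the recent work \cite{KS}. When the diagonals are allowed to vary slowly, Shapiro \cite{Shap} has shown that the eigenvalue distribution can fail to converge.\smallskip

The case $d\ge2$ has received much attention in physics, where $T_n(f)$ is a non-Hermitian lattice Hamiltonian with $r$ bands and open boundary conditions. Formulas for the limit have been proposed on heuristic and numerical grounds, for generic shapes in \cite{WSW} and for regular shapes in \cite{XXH}. To our knowledge it has remained open whether, for banded symbols, the spectra and the measures always converge, what their limits can be, and whether the limits can be computed.\smallskip

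In this paper we answer these questions for matrix symbols, and we find a sharp break between one and two variables. For $d=1$ an equilibrium problem of the form in \cite{DD} governs \emph{all} rational matrix symbols. For $d=2$ the limiting spectrum can be locally any compact set, and both the existence and the value of the limiting distribution are undecidable. The statement on limiting spectra carries over to scalar symbols with $d=5$.

The reason is that $I-T_n(z)T_n(z^{-1})$ is the projection onto the boundary point $0$. A block Toeplitz matrix can therefore test whether a coordinate vanishes, and two coordinates with such a test are enough to run any program.

Several ideas in our proofs come from elsewhere. The simulation of programs by two counters is due to Minsky \cite{Minsky}, and automata walking on a square go back to Blum and Hewitt \cite{BH}. We turn products of matrices into larger matrices by Higman's linearization \cite{Hig}. Computations were encoded in spectral data by Grabowski \cite{Gra} for group rings, and by Cubitt, Perez-Garcia and Wolf \cite{CPW} for interacting spin systems. Our characterizations by computability are modeled on that of Hochman and Meyerovitch \cite{HM} for entropies of multidimensional shifts.

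The symbols that we construct are large and special. We prove nothing about generic symbols in several variables. We also do not decide whether $\nu_n(f)$ converges for every \emph{scalar} banded symbol, since our scalar theorem concerns only the limiting set.

\section{Statement of results}

\subsection{Auxiliary definitions}

Compact sets converge in the Hausdorff metric, and measures converge weakly. We write $\D$ for the closed unit disk and $\omega_\rho$ for the uniform probability measure on the circle $|\lam|=\rho$. A \emph{nearest neighbor symbol} has the form
$$f(z)=A_0+\sum_{j=1}^d\big(A_jz_j+B_jz_j^{-1}\big)$$
with constant matrices $A_j,B_j$.

A sequence of finite objects (integers, words, polynomials over $\Q(i)$, and so on) is \emph{computable} if some algorithm produces its $k$th term from $k$. We denote by $\mathcal H\subset\N$ the halting set. It is the range of a computable sequence, but no algorithm decides membership in it.

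\begin{definition}
A compact set is \emph{limit computable} if it is the limit of a computable sequence of finite subsets of $\Q(i)$. A probability measure is \emph{limit computable} if it is the limit of a computable sequence of probability measures with rational weights on such finite sets.
\end{definition}

No rate of convergence is required. For instance, the circle of radius $\sum_{k\in\mathcal H}4^{-k}$ is limit computable, although no algorithm gives its radius to a prescribed accuracy.

\subsection{The equilibrium problem in one variable}

Let $d=1$ and let $f$ be a rational $r\times r$ symbol without poles on $\T$. Put $D_n(\lam)=\det(\lam I-T_n(f))$. In Lemma~\ref{lem:rec} we find an integer $\tau\ge1$ such that, for each residue $j$ modulo $\tau$ and all large $l$,
\begin{equation}\label{powersum}
D_{\tau l+j}(\lam)=\sum_{v\in V}b_v(\lam,l)\,v(\lam)^l .
\end{equation}
Here $V$ is the set of roots of a monic polynomial over $\C[\lam]$. We have $0\notin V$, and no quotient of two distinct elements of $V$ is a root of unity. Each $b_v$ is a non-zero polynomial in $l$ whose coefficients are algebraic functions of $\lam$. These data depend on $j$, which we now fix.

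Let $Z\subset\C$ be the finite set where some $v\in V$ vanishes. Near a generic point, let $q$ be the number of distinct harmonic germs among the functions $\frac1{\tau r}\log|v|$, $v\in V$. We order their values as
$$u_1(\lam)\ge u_2(\lam)\ge\ldots\ge u_q(\lam).$$
The $u_k$ extend continuously to $\C\setminus Z$. By Puiseux expansion,
\begin{equation}\label{puiseux}
u_k(\lam)=c_{a,k}\log|\lam-a|+O(1)\quad(\lam\to a\in Z),\qquad
u_k(\lam)=c_{\infty,k}\log|\lam|+O(1)\quad(\lam\to\infty),
\end{equation}
with $0\le c_{a,1}\le\ldots\le c_{a,q}$. For $k=1,\ldots,q-1$ define
\begin{equation}\label{def:Gamma}
\Gamma_k=\{\lam\in\C\setminus Z\mid u_k(\lam)=u_{k+1}(\lam)\},\qquad
m_k=\sum_{i=1}^k\Big(c_{\infty,i}-\sum_{a\in Z}c_{a,i}\Big).
\end{equation}
Each $\Gamma_k$ is semialgebraic and has no interior. So it consists of finitely many analytic arcs and points, and its complement has finitely many components.

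Write $I(\rho,\rho')=\iint\log\frac1{|x-y|}\,d\rho(x)\,d\rho'(y)$ and $I(\rho)=I(\rho,\rho)$. A vector $\vec\rho=(\rho_1,\ldots,\rho_{q-1})$ of positive measures is \emph{admissible} if each $\rho_k$ is carried by $\Gamma_k$, has mass $m_k$, integrates $\log(1+|x|)$, and has $I(\rho_k)<\infty$. Its energy is
\begin{equation}\label{def:J}
J(\vec\rho)=\sum_{k=1}^{q-1}I(\rho_k)-\sum_{k=1}^{q-2}I(\rho_k,\rho_{k+1})
-\sum_{k=1}^{q-1}\sum_{a\in Z}(c_{a,k+1}-c_{a,k})\int\log\frac1{|x-a|}\,d\rho_k(x).
\end{equation}
As in \cite{DD}, the point charges attract. By \eqref{puiseux}, each has positive distance from the curve on which it acts.

\begin{theorem}\label{thm:one}
Let $d=1$ and let $f$ be any rational matrix symbol without poles on $\T$.
\begin{itemize}
\item[(a)] The energy \eqref{def:J} has a unique admissible minimizer $(\mu_1,\ldots,\mu_{q-1})$.
\item[(b)] There is a set $\mathcal E\subset\N$ of density zero such that
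$$\nu_n(f)\to\mu_1+\sum_{a\in Z}c_{a,1}\delta_a\qquad\text{as } n\to\infty,\quad n\equiv j \bmod\tau,\quad n\notin\mathcal E.$$
If $q=1$ we read $\mu_1$ as zero.
\item[(c)] If $f$ has algebraic coefficients, one can take $\mathcal E=\emptyset$.
\end{itemize}
\end{theorem}

Zeros of sums like \eqref{powersum} were studied in \cite{BKW,Sokal}, and the proof of (a) follows \cite{DK,DD,Del}. What is new in Theorem~\ref{thm:one} is the absence of hypotheses. Neither the period $\tau$ nor the set $\mathcal E$ can be dropped; see Section~\ref{sec:ex}.

\subsection{Limiting sets in several variables}

Let $\mathcal K$ be the family of all compact sets $K$ with $\{0\}\cup\T\subset K\subset\D$. Our first main theorem says that all of them are limiting spectra.

\begin{theorem}\label{thm:sets}
There are a two-level nearest neighbor symbol $f$ and a constant matrix $E$, both with coefficients in $\Q$, for which the following hold.
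\begin{itemize}
\item[(a)] For every $K\in\mathcal K$ there is $\theta\in\T$ such that $\spec T_n(f+\theta E)\to K$.
\item[(b)] For some $\theta\in\T$, every $K\in\mathcal K$ is the limit of a subsequence of $\spec T_n(f+\theta E)$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(c)] A set $K\in\mathcal K$ is the limiting spectrum of some two-level banded symbol with coefficients in $\Q(i)$ if and only if it is limit computable.
\end{itemize}
\end{theorem}

Three further variables can take the place of the blocks. We write $\spec'$ for the part of the spectrum in the disk $|\lam|<2$.

\begin{theorem}\label{thm:scalar}
There are scalar Laurent polynomials $F,G$ in five variables, with coefficients in $\Q$, for which the following hold.
\begin{itemize}
\item[(a)] For every non-empty compact $K\subset\D$ there is $\theta\in\T$ such that $\spec'T_n(F+\theta G)\to K$.
\item[(b)] For some $\theta\in\T$, every such $K$ is the limit of a subsequence of $\spec'T_n(F+\theta G)$.
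\end{itemize}
Moreover:
\begin{itemize}
\item[(c)] Such a $K$ is the limit of $\spec'T_n$ for some scalar Laurent polynomial in five variables over $\Q(i)$ if and only if it is limit computable.
\end{itemize}
\end{theorem}

In particular, the identity $\liminf\spec T_n=\limsup\spec T_n$ of Schmidt and Spitzer fails for scalar banded multilevel matrices.

\subsection{Limiting distributions in several variables}

Our second main theorem concerns the measures \eqref{def:nu}. In each part, $r>4$ is the block size and
$$\nu_*=\Big(1-\frac4r\Big)\delta_0+\frac4r\,\omega_1 .$$

\begin{theorem}\label{thm:dist}
Each of the following holds for a suitable two-level nearest neighbor symbol $f$ and constant matrix $E$, both with integer coefficients.
\begin{itemize}
\item[(a)] Along every arithmetic progression, both $\delta_0$ and $\nu_*$ are limit points of $\nu_n(f)$. This remains so after any set of density zero is removed.
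\item[(b)] For every $\theta\in\N$ the measures $\nu_n(f+\theta E)$ converge. The limit is $\delta_0$ if $\theta\in\mathcal H$, and $\nu_*$ if $\theta\notin\mathcal H$.
\item[(c)] For $\theta\in\N$ the measures $\nu_n(f+\theta E)$ converge if and only if $\theta\notin\mathcal H$.
\end{itemize}
\end{theorem}

The two limits in (b) are fixed measures. So no formula or variational problem that can be evaluated to a prescribed accuracy gives the limiting distribution for all banded symbols. With a third variable we can prescribe the radial profile of the limit.

\begin{theorem}\label{thm:radial}
Let $\mathcal R$ be the set of rotation invariant probability measures on $1\le|\lam|\le2$.
\begin{itemize}
\item[(a)] There are a three-level nearest neighbor symbol $f$ with integer coefficients and a constant $c>0$ such that the limit points of $\nu_n(f)$ are exactly the measures $(1-c)\delta_0+c\sigma$, $\sigma\in\mathcal R$.
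\item[(b)] Let $\sigma\in\mathcal R$. There are $c>0$ and a three-level banded integer symbol $f$ with $\nu_n(f)\to(1-c)\delta_0+c\sigma$ if and only if $\sigma$ is limit computable.
\end{itemize}
\end{theorem}

The method also applies to the quarter plane operator $T_\infty(f)$, obtained by letting $x,y$ in \eqref{def:T} run over $\{0,1,\ldots\}^2$. Fredholm criteria for these operators are classical \cite{DH}. We show that there is no effective criterion for invertibility.

\begin{theorem}\label{thm:gap}
For two-level nearest neighbor symbols $f$ with integer coefficients, neither of the following questions is decidable.
\begin{itemize}
\item[(a)] Given that $T_\infty(f)$ is Fredholm of index zero, is it invertible?
\item[(b)] Given that $f$ is Hermitian, is $\liminf_n\operatorname{dist}(0,\spec T_n(f))>0$?
\end{itemize}
\end{theorem}

Theorems~\ref{thm:sets}--\ref{thm:dist} rest on an exact formula for the characteristic polynomial.

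\begin{proposition}\label{prop:det}
Let $R$ be one of the rings $\Z$, $\Z[\frac12]$, $\Z[\frac12,i]$, and let $P_1,P_2,\ldots$ be a computable sequence in $R[t,\theta]$. There are a two-level nearest neighbor symbol $f$ and a constant matrix $E$ over $R$, of size $r>4$, and positive integers $N_k$ with $N_{k+1}\ge2N_k$, such that
\begin{equation}\label{detformula}
\det\big(I-tT_n(f+\theta E)\big)=1-t^{L_n}P_k(t,\theta),\qquad N_k<n\le N_{k+1}.
\end{equation}
Here $L_n=4n^2+O(n\log n)$. In the same range, the total degree of $P_k$ and the sum of the moduli of its coefficients are $O(\log n)$.
\end{proposition}

We write $k(n)$ for the index with $N_k<n\le N_{k+1}$. It tends to infinity and takes every value.

\subsection{Organization of the paper}

Theorem~\ref{thm:one} is proved in Section~\ref{sec:one}, which is independent of the later sections. Section~\ref{sec:det} establishes Proposition~\ref{prop:det}. The theorems on matrix symbols in several variables follow in Section~\ref{sec:block}, and the scalar theorem in Section~\ref{sec:scalar}. Section~\ref{sec:ex} has two examples.

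\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

\begin{lemma}\label{lem:rec}
The representation \eqref{powersum} holds. If $f$ has algebraic coefficients, all functions in it are algebraic over $\Q(\lam)$.
\end{lemma}

\begin{proof}
Since $f$ is rational, there are matrices with $f_{\pm k}=C_\pm A_\pm^{k-1}B_\pm$ for $k\ge1$. They can be chosen algebraic if $f$ is. Put
$$\Phi(z)=\begin{pmatrix}\lam I-f_0&C_+z&C_-z^{-1}\\ B_+&I-A_+z&0\\ B_-&0&I-A_-z^{-1}\end{pmatrix}.$$
The matrices $T_n(I-A_\pm z^{\pm1})$ are unipotent, and their Schur complement in $T_n(\Phi)$ is $\lam I-T_n(f)$. Hence $D_n=\det T_n(\Phi)$.

Expand this block tridiagonal determinant along successive block rows. After $i$ block rows, a non-zero term has used all columns in the blocks before the $i$th, and none in the blocks after the $(i+1)$st. The remaining minor is therefore specified by its size and by a subset of the columns of two adjacent blocks. One more expansion expresses the vector of these minors through the same vector one size smaller. The matrix $M(\lam)$ of this step has polynomial entries and does not depend on the size.

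It follows that for large $n$ the polynomial $D_n$ is a combination of the $n$th powers of the non-zero eigenvalues $w$ of $M$, with coefficients polynomial in $n$. Let $\tau$ be a common multiple of the orders of all roots of unity among the quotients $w/w'$. Put $n=\tau l+j$, collect the terms with the same $v=w^\tau$, and discard zero terms. This gives \eqref{powersum}. Such a representation is unique, so $V$ is invariant under conjugation over $\C(\lam)$. The elements of $V$ are integral over $\C[\lam]$, so $\prod_{v\in V}(X-v)$ has coefficients in $\C[\lam]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}(a)}

For $0\le k\le q$ put
$$W_k(\lam)=\sum_{i=1}^k\Big(u_i(\lam)-\sum_{a\in Z}c_{a,i}\log|\lam-a|\Big).$$
Outside a finite set, $W_k$ is locally a maximum of harmonic functions, and it is harmonic off $\Gamma_k$. It is locally bounded by \eqref{puiseux}. So it extends to a subharmonic function on $\C$, and $\mu_k:=\frac1{2\pi}\Delta W_k$ is a positive measure without atoms, carried by $\Gamma_k$. The function $W_q$ is harmonic with logarithmic growth, hence constant. Thus $\mu_0=\mu_q=0$.

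For $0<k<q$ we have $W_k=m_k\log|\lam|+O(1)$ at infinity. By Jensen's formula, $\mu_k$ has mass $m_k$ and integrates $\log(1+|x|)$. Also $W_k$ differs from $-U^{\mu_k}$ by a constant, where $U^\mu(\lam)=\int\log\frac1{|\lam-x|}d\mu(x)$. It follows that $I(\mu_k)$ is finite, so $\vec\mu$ is admissible. The equation $u_k=u_{k+1}$ on $\Gamma_k$ now reads
\begin{equation}\label{EL}
2U^{\mu_k}(\lam)-U^{\mu_{k-1}}(\lam)-U^{\mu_{k+1}}(\lam)-\sum_{a\in Z}(c_{a,k+1}-c_{a,k})\log\frac1{|\lam-a|}=\text{const}.
\end{equation}

Let $\vec\rho$ be admissible, and put $\epsilon_k=\rho_k-\mu_k$ and $\epsilon_0=\epsilon_q=0$. Each $\epsilon_k$ has total mass zero. So \eqref{EL} removes the linear terms in the expansion of $J$ around $\vec\mu$, and
$$J(\vec\rho)-J(\vec\mu)=\frac12\sum_{k=0}^{q-1}I(\epsilon_{k+1}-\epsilon_k).$$
If two positive measures have the same mass, have finite energy and integrate $\log(1+|x|)$, then their difference has non-negative energy, which vanishes only if they coincide \cite{Sim}. This proves (a).\qed

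\subsection{Proof of Theorem \ref{thm:one}(b)--(c)}

Let $X$ be a finite set containing $Z$, the branch points of all functions in \eqref{powersum}, and the zeros and poles of the non-zero coefficients of the $b_v$. In what follows $n=\tau l+j$. By \eqref{powersum},
\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac1{rn}\log|D_n(\lam)|\le u_1(\lam),\qquad\lam\notin X.
\end{equation}

In each of the finitely many components $O$ of $\C\setminus(\Gamma_1\cup X)$ choose a point $\lam_O\in\Q(i)$. Near $\lam_O$ the elements of $V$ of largest modulus are $\zeta_1v,\ldots,\zeta_sv$, for a single $v$ and constants $\zeta_i\in\T$. No quotient of two different $\zeta_i$ is a root of unity. Hence, for some $\delta>0$,
$$D_n(\lam_O)=v(\lam_O)^l\big(\psi(l)+O(e^{-\delta l})\big),\qquad\psi(l)=\sum_{i=1}^sb_i(l)\zeta_i^l,$$
with non-zero polynomials $b_i$.

If $f$ has algebraic coefficients, the $\zeta_i$ and the coefficients of the $b_i$ are algebraic. The growth theorem for non-degenerate linear recurrences then says that, for every $\varepsilon>0$, we have $|\psi(l)|\ge e^{-\varepsilon l}$ for all large $l$. This theorem is due to Evertse \cite{Ev} and to van der Poorten and Schlickewei; a proof is given in \cite[Appendix]{FH}.

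In general, write $\psi(l)=l^e(\phi(l)+O(1/l))$, where $\phi(l)=\sum\gamma_i\zeta_i^l$ and not all $\gamma_i$ vanish. The points $(\zeta_1^l,\ldots,\zeta_s^l)$ are equidistributed in a closed subgroup of $\T^s$. They visit each of its components along an arithmetic progression. By Vandermonde's determinant, $\phi$ does not vanish identically on any progression. So the real analytic function $\sum\gamma_ix_i$ is non-zero almost everywhere on the subgroup. The upper density of $\{l\mid|\phi(l)|\le\varepsilon\}$ therefore tends to zero with $\varepsilon$. In particular, $\{l\mid|\phi(l)|\le l^{-1/2}\}$ has density zero.

In both cases we obtain a set $\mathcal E$ as in the theorem such that
\begin{equation}\label{lower}
\frac1{rn}\log|D_n(\lam_O)|\to u_1(\lam_O),\qquad n\notin\mathcal E,
\end{equation}
for every $O$. The measures $\nu_n(f)$ are supported in a fixed disk. Let $\nu$ be a limit point along $n\notin\mathcal E$. By \eqref{upper} we have $-U^\nu\le u_1$ on each $O$. By \eqref{lower} and the principle of descent, equality holds at $\lam_O$. Since $u_1$ is harmonic on $O$, the maximum principle gives $-U^\nu=u_1$ there. Thus $\nu=\frac1{2\pi}\Delta u_1=\mu_1+\sum_ac_{a,1}\delta_a$.\qed

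\section{Proof of Proposition \ref{prop:det}}\label{sec:det}

\subsection{Automata and Toeplitz matrices}

Let $S_j=T_n(z_j)$ be the truncated shift that raises the coordinate $x_j$ by one. Its transpose is $T_n(z_j^{-1})$.

\begin{lemma}\label{lem:lin}
Let $A_n(t)$ be a square block matrix. Suppose each block is a finite linear combination, the same for all $n$, of terms
$$t^mX_m\cdots X_1,\qquad m\ge1,\quad X_1,\ldots,X_m\in\{I,S_1,S_1^T,\ldots,S_d,S_d^T\}.$$
Then there is a nearest neighbor symbol $f$, over the ring generated by the coefficients of these combinations, with the following property. The matrix $I-A_n(t)$ is the Schur complement in $I-tT_n(f)$ of a block $I-tY_n$, where $Y_n$ is nilpotent of order bounded independently of $n$. In particular
$$\det(I-tT_n(f))=\det(I-A_n(t)).$$
The statement on the Schur complement also holds for $n=\infty$.
\end{lemma}

\begin{proof}
Start from the zero symbol. Consider a term $c\,t^mX_m\cdots X_1$ in block position $(i_m,i_0)$. Introduce new indices $i_1,\ldots,i_{m-1}$ for it. Add the symbol of $X_l$ to the entry $(i_l,i_{l-1})$ of $f$, with the factor $c$ if $l=1$. Do this for every term.

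The part $Y_n$ of $T_n(f)$ on the new indices is nilpotent, because these indices form disjoint chains. Expanding $(I-tY_n)^{-1}$ in the Schur complement returns each term exactly once.
\end{proof}

An \emph{automaton} consists of finitely many \emph{states} and finitely many \emph{rules}. A rule leads from a state to a state. It has a weight $c\,t^m$ with $m\ge2$, and one of the following actions on a point $x\in\{0,\ldots,n-1\}^d$:
\begin{equation}\label{actions}
\begin{array}{c|ccccc}
\text{action}&\text{stay}&\text{raise }x_j&\text{lower }x_j&\text{test }x_j=0&\text{test }x_j=n-1\\ \hline
\text{matrix}&I&S_j&S_j^T&I-S_jS_j^T&I-S_j^TS_j
\end{array}
\end{equation}
A rule applies at $x$ unless its test fails or its step would leave the cube. The applicable rules are the edges of a directed graph $\mathcal G_n$, whose vertices are the pairs (state, point). The automaton is \emph{deterministic} if at most one edge leaves each vertex. Unless stated otherwise, all weights are $t^2$.

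By \eqref{actions}, the weighted adjacency matrix $A_n(t)$ of $\mathcal G_n$ has the form required in Lemma~\ref{lem:lin}. So every automaton yields a symbol $f$. If all cycles of $\mathcal G_n$ pass through one vertex, expansion of the determinant gives
\begin{equation}\label{cycles}
\det(I-tT_n(f))=1-\sum_{\text{cycles}}\ \prod_{\text{edges}}\text{weight}.
\end{equation}
The sum runs over all simple cycles of $\mathcal G_n$. We must therefore control the automaton from every vertex, and not only from the intended starting point.

\subsection{An automaton with a single cycle}

\begin{lemma}\label{lem:print}
Let $w_1,w_2,\ldots$ be a computable sequence of words in a finite alphabet. There is a deterministic automaton with $d=2$, some of whose stay rules are marked with letters, and there are integers $N_k$ with $N_{k+1}\ge2N_k$, such that for $N_k<n\le N_{k+1}$:
\begin{itemize}
\item[(a)] $\mathcal G_n$ has exactly one cycle, and its length is $2n^2+O(n\log n)$;
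\item[(b)] the letters along this cycle spell $w_k$, and $w_k$ has length $O(\log n)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Arithmetic.} We store a positive integer $N$ as the point $(N,0)$. For each integer $p\ge2$ there are two subroutines, each with one exit for success and one for failure.
\begin{itemize}
\item $\Mul_p$ replaces $N$ by $pN$ if $pN<n$. Otherwise it fails and leaves $N$ unchanged.
\item $\Div_p$ replaces $N$ by $N/p$ if $p$ divides $N$. Otherwise it fails and leaves $N$ unchanged.
\end{itemize}
Both begin by testing $x_2=0$. They then lower and raise $x_1$, which checks that $x_1>0$.

Next, $\Mul_p$ runs a loop whose rounds lower $x_1$ once and raise $x_2$ $p$ times. In $\Div_p$ the rounds lower $x_1$ $p$ times and raise $x_2$ once. If $x_1=0$ at the start of a round, a second loop lowers $x_2$ and raises $x_1$ until $x_2=0$, and the subroutine succeeds. If instead a round is interrupted by the boundary, the state records how far the round got. The automaton undoes this incomplete round, runs the first loop backwards until $x_2=0$, and reports failure.

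Each subroutine takes $O(n)$ steps. Its loops are passed in a fixed order, and each round moves $x$ by a fixed non-zero vector. So no cycle of $\mathcal G_n$ lies inside a subroutine. A cycle that meets a subroutine must enter at its beginning and execute it as described. Every use of a subroutine below has its own copy of the states.

\smallskip
\emph{The program.} A register machine has finitely many registers, each holding a non-negative integer, and finitely many instructions. An instruction either increments a register, or decrements it if it is positive and branches according to whether it was. Every computable function is computed by such a machine \cite[Chapters 11 and 14]{Minsky}.

Take the alphabet to be $\{1,\ldots,b-1\}$. Let $e_k$ be the integer whose digits in base $b$, starting from the least significant one, spell $w_k$. Choose a register machine that starts with all registers zero and runs forever, in stages $k=1,2,\ldots$. It has two output registers, used alternately. Stage $k$ ends with $e_k$ in one of them and does not touch the other, which we call \emph{idle}. We use separate instructions for even and odd stages, so that the current instruction tells us which register is idle.

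Assign distinct odd primes to the registers, and store the content of each register as the exponent of its prime in $N$. Let $p_*$ be a prime more than twice as large as all of them. The automaton has three phases.

\smallskip
\emph{Phase 1.} Carry out each instruction by $\Mul_p$ or $\Div_p$, and follow it by $\Mul_{p_*}$. As soon as a multiplication fails, pass to Phase 2, and remember in the state the prime $p$ of the idle register.

\smallskip
\emph{Phase 2.} Repeat the following four steps. If a multiplication fails here, the automaton stops.
\begin{itemize}
\item[(i)] As long as $\Div_{p^b}$ succeeds, apply $\Mul_2$.
\item[(ii)] Divide out the remaining factors $p$, and remember their number $\sigma<b$.
\item[(iii)] As long as $\Div_2$ succeeds, apply $\Mul_p$.
\item[(iv)] If $\sigma=0$, pass to Phase 3. Otherwise go through a stay rule marked $\sigma$.
\end{itemize}

\emph{Phase 3.} Lower $x_1$ to zero. Then \emph{sweep} the square: in each row in turn walk to $x_1=n-1$ and back, and after the top row lower $x_2$ to zero. This takes $2n^2+O(n)$ steps. Finally test $x_1=0$ and $x_2=0$, raise $x_1$, and pass to the first instruction of Phase 1. Call the vertex reached in this way $o$. It has $N=1$.

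\smallskip
\emph{All cycles pass through $o$.} In Phase 1 every completed instruction at least doubles $N$, so this phase contains no cycle. In Phase 2 the loops (i) and (iii) change $N$ monotonically. After one pass through (i)--(iv) the number $N$ is odd. Every further pass replaces the exponent $e$ of $p$ by $\lfloor e/b\rfloor$, and the phase continues only if $e\neq0$. So Phase 2 contains no cycle, and clearly Phase 3 contains none. The phases follow each other cyclically, and Phase 1 can be entered only at $o$. Hence every cycle passes through $o$. By determinism there is at most one.

\smallskip
\emph{The path from $o$.} Let $N_k$ be the value that $N$ has at the end of stage $k$ when there is no upper boundary. All earlier values are smaller, and $N_{k+1}\ge2N_k$. If $N_k<n\le N_{k+1}$, the first failed multiplication occurs during stage $k+1$, when the idle register holds $e_k$.

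During Phase 2 the number $N$ never exceeds its value at the start of that phase. So no multiplication fails, the word $w_k$ is spelled, and the path returns to $o$. Since $3^{e_k}<n$, the word has length $O(\log n)$. The first two phases call $O(\log n)$ subroutines, which gives the length in (a).
\end{proof}

\subsection{From words to polynomials}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
We use as letters the following linear maps on triples $(\xi,\eta,\zeta)$:
$$\eta\leftarrow\xi,\qquad\eta\leftarrow c\eta,\qquad\zeta\leftarrow\zeta+\eta,\qquad(\xi,\eta,\zeta)\leftarrow(\zeta,0,0).$$
Here $c$ is $t$, $\theta$, or one of those numbers $-1,\frac12,i$ that belong to $R$.

Write $P_k$ as a sum of products of such factors $c$, with repetitions allowed. For each product, take the first letter, then the multiplications, then the third letter. After the last product, append the fourth letter. This gives a computable sequence of words $w_k$. The composition $M_k$ of the letters of $w_k$ has its image in the first coordinate axis, and it sends $(1,0,0)$ to $(P_k,0,0)$.

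Apply Lemma~\ref{lem:print}, and replace each state by three copies labeled $\xi,\eta,\zeta$. An unmarked rule acts on each copy with weight $t^2$. A marked rule becomes a set of stay rules between the copies, with weights given by $t^2$ times the matrix of its letter. Lemma~\ref{lem:lin} yields a symbol of size $r>4$. It has the form $f+\theta E$ with $E$ constant, because $\theta$ occurs only in stay rules.

The matrix $I-A_n(t)$ is block triangular with respect to the strongly connected components of the original graph $\mathcal G_n$. Only the cycle contributes to its determinant. If $\ell_n$ is the length of this cycle, then
$$\det(I-A_n(t))=\det\big(I-t^{2\ell_n}M_k\big)=1-t^{2\ell_n}P_k(t,\theta).$$
So $L_n=2\ell_n$. The degree of $P_k$ and the sum of the moduli of its coefficients are at most the length of $w_k$.
\end{proof}

\begin{remark}
The determinant identity of Lemma~\ref{lem:lin} also holds with every matrix replaced by its symbol. The test $x_2=0$ has symbol zero, and every closed sequence of rules through a marked rule contains such a test. Hence $\det(\lam I-f(z)-\theta E)$ does not depend on $\theta$. All the sets in Theorem~\ref{thm:sets}(a) thus arise from one algebraic surface, and the same is true of the two limits in Theorem~\ref{thm:dist}(b).
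\end{remark}

\section{Proofs of Theorems \ref{thm:sets} and \ref{thm:dist}--\ref{thm:gap}}\label{sec:block}

\subsection{Proof of Theorem \ref{thm:sets}}

\begin{lemma}\label{lem:roots}
Let $M\to\infty$. Let $a_1,\ldots,a_m\in\D$ depend on $M$, with $m=O(\log M)$, and put $p(\lam)=\prod_j(\lam-a_j)$. Then the Hausdorff distance between the zero set of $\lam^M-p(\lam)$ and $\{a_1,\ldots,a_m\}\cup\T$ tends to zero.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<\frac12$ and let $M$ be large. If $|\lam|\ge1+\varepsilon$, then
$$|p(\lam)|\le(2|\lam|)^m\le\tfrac12|\lam|^M.$$
If $|\lam|\le1-\varepsilon$ and $\lam$ has distance at least $1/M$ from all $a_j$, then
$$2|\lam|^M\le M^{-m}\le|p(\lam)|\le2^m.$$
So every zero is close to $\T$ or to some $a_j$.

The same bounds show that $\frac1M\log|\lam^M-p(\lam)|\to\log^+|\lam|$ locally in measure. Hence the normalized zero counting measures tend to $\omega_1$, and every point of $\T$ is close to a zero. Finally, let $|a_j|\le1-2\varepsilon$. Some circle around $a_j$ of radius less than $\varepsilon$ has distance at least $1/M$ from all zeros of $p$. By Rouch\'e's theorem it surrounds a zero of $\lam^M-p$.
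\end{proof}

Suppose that $P_k=\prod_{j=1}^m(1-a_jt)$ in \eqref{detformula}, with $a_j\in\D$. Since $r>4$, zero is an eigenvalue for large $n$. The non-zero eigenvalues are the non-zero roots of $\lam^{L_n+m}=p(\lam)$. By the lemma,
\begin{equation}\label{near}
\text{the spectrum is within Hausdorff distance } o(1)\text{ of }\{0,a_1,\ldots,a_m\}\cup\T.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sets}(a)--(b)]
Apply Proposition~\ref{prop:det} with
$$P_k(t,\theta)=\prod_{2^k\le j<2^{k+1}}\big(1-a_j(\theta)t\big),\qquad a_j(\theta)=\tfrac12\big(\theta^{(2j)!}+\theta^{(2j+1)!}\big).$$

For every sequence $\zeta_j\in\T$ there is $\theta\in\T$ with $\theta^{j!}-\zeta_j\to0$. Indeed, choose $\theta_j$ inductively with $\theta_j^{j!}=\zeta_j$ and $|\theta_j-\theta_{j-1}|\le\pi/j!$. Then $\theta=\lim\theta_j$ satisfies
$$|\theta^{j!}-\zeta_j|\le j!\sum_{l>j}\frac{\pi}{l!}\le\frac\pi j.$$
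Every point of $\D$ is the midpoint of two points of $\T$. So we can prescribe the sequence $a_j(\theta)$ in $\D$, up to an error that tends to zero.

Any non-empty compact subset of $\D$ can be approximated by $2^k$ points, with an error that tends to zero uniformly as $k\to\infty$. Hence, by \eqref{near}, for every sequence $K_k\in\mathcal K$ there is $\theta\in\T$ such that the distance between $\spec T_n(f+\theta E)$ and $K_{k(n)}$ tends to zero. For (a) take $K_k=K$. For (b) let $K_k$ run through a countable dense subset of $\mathcal K$, with each member repeated infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}(c)]
The eigenvalues of a matrix over $\Q(i)$ can be computed with error at most $1/n$. This proves that the condition is necessary. Conversely, take a computable sequence of finite sets converging to $K$. By rounding we obtain such a sequence of sets $K_k\subset\D\cap\Z[\frac12,i]$. Now apply Proposition~\ref{prop:det} and \eqref{near} with $P_k=\prod_{a\in K_k}(1-at)$.
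\end{proof}

\subsection{Proof of Theorem \ref{thm:dist}}

Take $P_k\in\Z[\theta]$ in Proposition~\ref{prop:det}, and fix an integer $\theta$. If $P_{k(n)}(\theta)=0$, then $\nu_n=\delta_0$. Otherwise
$$1\le|P_{k(n)}(\theta)|\le e^{O(\log n)}.$$
The non-zero eigenvalues are then the $L_n$ roots of $\lam^{L_n}=P_{k(n)}(\theta)$, and so $\nu_n\to\nu_*$ along these $n$.

For (a) let $P_k$ be $0$ for even $k$ and $1$ for odd $k$, and put $\theta=0$. Since $N_{k+1}\ge2N_k$, both parities of $k(n)$ occur with positive upper density in every arithmetic progression.

Now let $h_1,h_2,\ldots$ be a computable enumeration of $\mathcal H$ in which each element appears infinitely often. Part (b) follows with $P_k=\prod_{j\le k}(\theta-h_j)$, and part (c) with $P_k=\theta-h_k$.\qed

\subsection{Proof of Theorem \ref{thm:radial}}

Call $\sigma\in\mathcal R$ \emph{simple} if
\begin{equation}\label{simple}
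\sigma=\frac1m\sum_{i=1}^m\omega_{2^{s_i}},\qquad1\ge s_1\ge\ldots\ge s_m\ge0,
\end{equation}
where $m$ is a power of $2$ and the $s_i$ are dyadic rationals.

\begin{proposition}\label{prop:radial}
For every computable sequence of simple measures $\sigma_k$ there is a three-level nearest neighbor integer symbol $f$, of size $r>4$, such that
$$\nu_n(f)-\Big(1-\frac4r\Big)\delta_0-\frac4r\,\sigma_{k(n)}\to0.$$
Here $k(n)$ tends to infinity and takes every value.
\end{proposition}

\begin{proof}
For a measure \eqref{simple} and $0\le j\le m$ put
$$\alpha_j=\frac1m\sum_{i\le j}(1-s_i),\qquad\beta_j=\frac1m\sum_{i\le j}s_i .$$
By Jensen's formula,
\begin{equation}\label{tropical}
\int\log|1-t\lam|\,d\sigma(\lam)=\frac1m\sum_{i=1}^m\log^+\big(2^{s_i}|t|\big)=\max_{0\le j\le m}\log\big(2^{\beta_j}|t|^{\alpha_j+\beta_j}\big).
\end{equation}
We shall build an automaton with one cycle for each $j\ge1$ in this maximum.

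\smallskip
\emph{Operations on the third coordinate.} We need two deterministic subroutines that do not touch $x_1$, and that begin and end with the test $x_2=0$. The first replaces $x_3$ by $\lfloor x_3/2\rfloor$. It lowers $x_3$ to zero while raising $x_2$ after every second step, and then moves $x_2$ into $x_3$. The second replaces $x_3$ by $n-1-x_3$. It moves $x_3$ into $x_2$, raises $x_3$ to $n-1$, and lowers both until $x_2=0$.

We also use the reversals of these subroutines, in which all edges are turned around. All four take $O(n)$ steps and contain no cycle.

Every dyadic $\alpha\in[0,1]$ is obtained from $0$ by a computable sequence of the maps $\alpha\mapsto\alpha/2$ and $\alpha\mapsto1-\alpha$. Let $\Pi_\alpha$ be the corresponding sequence of subroutines. By induction on its length, it takes $x_3=0$ to a height $h(\alpha)$ with
$$|h(\alpha)-\alpha(n-1)|\le1.$$
Consider the reversal of $\Pi_\alpha$, followed by the test $x_3=0$, followed by $\Pi_\beta$. For a given $x_1$ there is exactly one path through this sequence. It starts at height $h(\alpha)$ and ends at height $h(\beta)$.

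\smallskip
\emph{The automaton.} We again use three copies $\xi,\eta,\zeta$ of each state. The letters are $\eta\leftarrow\xi$, $\zeta\leftarrow\zeta+\eta$, the four subroutines, and the test $x_3=0$. The last five act on the copy $\eta$, while the other two copies stay.

The word $w_k$ is built from the data \eqref{simple} of $\sigma_k$. For each $j=1,\ldots,m$ in turn it contains $\eta\leftarrow\xi$, the reversal of $\Pi_{\alpha_j}$, the test, $\Pi_{\beta_j}$, and $\zeta\leftarrow\zeta+\eta$. Take Phases 1 and 2 of Lemma~\ref{lem:print} for these words, and place them between the following two new phases.
\begin{itemize}
\item \emph{Ascent.} At an initial state there are two options. One sweeps the square in $(x_1,x_2)$, raises $x_3$, and returns to the initial state. The other raises $x_1$ and starts Phase 1 in the copy $\xi$.
\item \emph{Descent.} This is entered from the copy $\zeta$ at the end of Phase 2. Lower $x_1$ to zero. As long as $x_3>0$, lower $x_3$ and sweep the square, with weight $(2t)^2$ on each rule of the sweep. Then test that all coordinates vanish, and return to the initial state.
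\end{itemize}
No phase contains a cycle. So all cycles pass through the initial state at the origin.

Let $k=k(n)$. A path from the copy $\xi$ to the copy $\zeta$ must traverse, in the copy $\eta$, the piece of $w_k$ belonging to a single $j$. Hence there are exactly $m$ cycles. The $j$th makes $h(\alpha_j)$ sweeps on the way up and $h(\beta_j)$ on the way down. By \eqref{cycles},
\begin{equation}\label{sparse}
\det(I-tT_n(f))=1-\sum_{j=1}^m2^{4\beta_jn^3+O(n^2)}\,t^{4(\alpha_j+\beta_j)n^3+O(n^2)},
\end{equation}
uniformly in $j$, and $m=O(\log n)$.

\smallskip
\emph{The limit.} Since $\alpha_j+\beta_j=j/m$, the $m+1$ terms in \eqref{sparse} have degrees at least $n^3/m$ apart for large $n$. So the values of $\log|t|$ at which two terms have moduli within a factor $2m$ of each other form a set of length $o(1)$. Off this set, the modulus of the determinant is within a factor $2$ of that of the largest term. Comparing with \eqref{tropical} we find
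$$\int\log|1-t\lam|\,d\nu_n(f)(\lam)-\frac4r\int\log|1-t\lam|\,d\sigma_{k(n)}(\lam)\to0$$
in measure on compact subsets of $\C\setminus\{0\}$. All our measures lie in a fixed disk, and a probability measure is determined by its potential almost everywhere. The claim follows by passing to subsequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
The set $\mathcal R$ is compact, and the simple measures are dense in it. For (a), let $\sigma_k$ list each simple measure infinitely often.

For (b), take a computable sequence of measures converging to $\sigma$. Push them forward by $\log_2|\lam|$, truncated to $[0,1]$, and round locations and masses to dyadic numbers. This gives a computable sequence of simple measures converging to $\sigma$, and Proposition~\ref{prop:radial} applies. Conversely, given $f$, compute the eigenvalues of $T_n(f)$ with error at most $1/n$. The normalized counting measures of the approximations of modulus greater than $\frac12$ converge to $\sigma$.
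\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

Take any register machine with a halting instruction. It is undecidable whether it halts when started with all registers zero \cite{Minsky}. We associate a deterministic automaton with it. From an initial state the automaton raises $x_1$ and then simulates the machine by the subroutines $\Mul_p$ and $\Div_p$. It stops if a multiplication fails. If the machine halts, the automaton lowers $x_1$ to zero and returns to the initial state.

Let $B_n$, $n\le\infty$, be the unweighted adjacency matrix. Its norm is at most the number of rules, so we can choose a rational $\varepsilon>0$ with $\|\varepsilon B_n\|\le\frac12$. Let $e$ be the unit vector of the initial state at the origin, and put
$$C_n=I-\varepsilon B_n-ee^T,\qquad\gamma_n=e^T(I-\varepsilon B_n)^{-1}e.$$
Then $C_n$ is Fredholm of index zero. It is invertible exactly when $\gamma_n\ne1$, and in that case $\|C_n^{-1}\|\le2+4/|1-\gamma_n|$.

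If the machine does not halt, no path returns to $e$, so $\gamma_n=1$ for all $n$. If it halts, there is $\ell$ such that $\gamma_n=(1-\varepsilon^\ell)^{-1}$ for all large $n$, including $n=\infty$.

The only non-zero block of $ee^T$ is $(I-S_1S_1^T)(I-S_2S_2^T)$. So Lemma~\ref{lem:lin} with $t=1$ gives a symbol $f$ such that $T_n(I-f)$ equals $C_n\oplus I$ up to invertible factors. These factors and their inverses are bounded uniformly in $n$. Let $g$ be a positive multiple of $I-f$ with integer coefficients. Then $T_\infty(g)$ is invertible if and only if the machine halts, which proves (a).

For (b) use the Hermitian symbol $\left(\begin{smallmatrix}0&g\\ g^*&0\end{smallmatrix}\right)$. The eigenvalues of its Toeplitz matrix are plus and minus the singular values of $T_n(g)$.\qed

\section{Proof of Theorem \ref{thm:scalar}}\label{sec:scalar}

We reduce matrix symbols to scalar ones.

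\begin{proposition}\label{prop:scalar}
Let $f$ be a banded $r\times r$ symbol in $d$ variables, and let $0<\delta<1$. There is a scalar Laurent polynomial $F$ in $d+3$ variables such that, for all large $n$ and all $\lam$ with $\delta\le|\lam|\le1$,
$$\lam\in\spec T_n(F)\quad\Longleftrightarrow\quad\lam^3\in\spec T_n(f).$$
On any bounded set of $r\times r$ symbols, the map $f\mapsto F$ can be taken affine over $\Q$.
\end{proposition}

\begin{proof}
\emph{Step 1: removing the blocks.} Add a variable $w$, and number the rows and columns of $f$ from $0$ to $r-1$. In the new coordinate,
$$T_n(w^i)T_n(w^{-j})-T_n(w^{i+1})T_n(w^{-j-1})$$
is the matrix unit $e_ie_j^T$. Hence
$$B_n:=\sum_{i,j=0}^{r-1}T_n(f_{ij})\otimes e_ie_j^T=\sum_{l=1}^sT_n(a_l)T_n(b_l),\qquad s=2r^2.$$
Here $a_l,b_l$ are scalar Laurent polynomials in $(z,w)$. The $a_l$ are linear in $f$, and the $b_l$ are powers of $w$.

Let $Q$ be the point reflection of the cube. Every scalar symbol $a$ satisfies $QT_n(a)^TQ=T_n(a)$. Therefore
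$$C_n:=\sum_{l=1}^s\big(T_n(a_l)T_n(b_l)+T_n(b_l)T_n(a_l)\big)=B_n+QB_n^TQ.$$
For $n\ge2r$ the two summands on the right act on disjoint sets of coordinates. So $C_n$ and $T_n(f)$ have the same non-zero eigenvalues.

\smallskip
\emph{Step 2: removing the products.} Add a variable $y$, put $p=6s+2$, and define
$$H=y^{-(p-1)}+\sum_{l=1}^s\big(a_l\,y^{3s+l}+b_l\,y^{3s+1-l}\big).$$
Let $H^{[m]}$ be its Toeplitz matrix with $m$ sites in the direction $y$ and $n$ sites in the other directions. If $m<p$, the first term of $H$ does not contribute. Then $H^{[m]}$ is strictly block triangular, and its $p$th power vanishes.

If $m=p$, the first term contributes one identity block, leading from the last site to the first. Let $Y$ be the rest of $H^{[p]}$. Then
$$\det(I-tH^{[p]})=\det\Big(I-t\big[(I-tY)^{-1}\big]_{p-1,0}\Big).$$
The positive exponents of $y$ in $H$ are the integers from $2s+1$ to $4s$, each occurring once. The only ways to write $p-1=6s+1$ as a sum of them are $(3s+l)+(3s+1-l)$, in either order. So the block in brackets is $t^2C_n$, and
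\begin{equation}\label{cube}
\det(I-tH^{[p]})=\det(I-t^3C_n).
\end{equation}

\emph{Step 3: selecting the length $p$.} Let
$$g(y)=y^{-1}-\tfrac43y-\tfrac{16}{27}y^2=y^{-1}\big(1-\tfrac43y\big)\big(1+\tfrac23y\big)^2 .$$
Then $T_1(g)=0$. Expanding the Hessenberg determinants gives
$$\sum_{m\ge0}(-1)^m\det T_m(g)\,y^m=\frac1{1-\frac43y^2-\frac{16}{27}y^3},$$
so $T_m(g)$ is invertible for all $m\ge2$. Also, $g$ has no zeros on $\T$ and has winding number zero. For such a symbol the norms $\|T_m(g)^{-1}\|$ are bounded as $m\to\infty$, by the theorem of Gohberg and Feldman \cite[Chapter 2]{BS}. Hence $\|T_m(g)^{-1}\|\le C$ for all $m\ge2$.

Now substitute $y=y_1/y_2$ and put
$$F=\Lambda\,g(y^p)+H,$$
where $\Lambda$ is a large integer. The matrix $T_n(F)$ preserves each antidiagonal of the square in the directions $y_1,y_2$. So it is a direct sum of the matrices
$$F^{[m]}=\Lambda\,T_m(g(y^p))\otimes I+H^{[m]},\qquad1\le m\le n,$$
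each of which occurs at least once. For $m=p$ the first term vanishes, and \eqref{cube} gives exactly the eigenvalues we want. It remains to show that for $m\ne p$ there are no eigenvalues with $\delta\le|\lam|\le1$.

The matrix $T_m(g(y^p))$ splits over the residue classes modulo $p$ into matrices $T_{m'}(g)$. It is zero on the sites that are alone in their class. On the other sites it has an inverse of norm at most $C$. For $m\ne p$ the sites of the first kind form an interval, possibly empty, of length $m_0<p$. Splitting the sites into these two kinds, we get
$$F^{[m]}-\lam I=\begin{pmatrix}H^{[m_0]}-\lam I&O(1)\\ O(1)&\Lambda M+O(1)\end{pmatrix},\qquad\|M^{-1}\|\le C.$$
The bounds are in operator norm, and they are independent of $n$, $m$, $\Lambda$ and $|\lam|\le1$.

Since the $p$th power of $H^{[m_0]}$ vanishes, the upper left block has a uniformly bounded inverse for $|\lam|\ge\delta$. Its Schur complement is $\Lambda M+O(1)$. This is invertible once $\Lambda$ exceeds a bound that depends only on $r$, $\delta$ and $\|f\|_\infty$.
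\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
On the disk $|\lam|\le2$ the number $(\lam+3)/6$ has modulus between $\frac16$ and $\frac56$, and argument of modulus less than $\pi/3$. So $\varphi(\lam)=((\lam+3)/6)^3$ maps this disk homeomorphically onto a compact subset of the punctured open unit disk.

Apply Proposition~\ref{prop:scalar} with $\delta=\frac16$, and replace $F$ by $6F-3$. Then for large $n$
$$\spec'T_n(F)=\{\lam\mid|\lam|<2,\ \varphi(\lam)\in\spec T_n(f)\}.$$
So if $\spec T_n(f)\to\varphi(K)\cup\{0\}\cup\T$ along some sequence, then $\spec'T_n(F)\to K$ along the same sequence. The symbols $f+\theta E$, $\theta\in\T$, form a bounded set, so they are mapped to a pencil $F+\theta G$. Parts (a) and (b), and the sufficiency in (c), now follow from Theorem~\ref{thm:sets}. For the necessity, compute the eigenvalues with error at most $1/n$ and keep the approximations of modulus less than $\frac32$.
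\end{proof}

\section{Examples}\label{sec:ex}

Our first example shows that Theorem~\ref{thm:one} is sharp. Take $d=1$ and
$$f(z)=\begin{pmatrix}
\theta z&0&0&0&0&1&-z\\
0&z&0&0&0&1&-z\\
0&0&z^{-1}&1&-z^{-1}&0&0\\
1&-1&0&0&0&0&0\\
z&-z&0&0&0&0&0\\
0&0&1&0&0&0&0\\
0&0&z^{-1}&0&0&0&0
\end{pmatrix},\qquad\theta\in\T.$$
The first two indices walk to the right, and the third walks to the left. Eliminating the other four as in Lemma~\ref{lem:lin} produces the tests at the two ends. There are two cycles, and \eqref{cycles} gives
$$D_n(\lam)=\lam^{7n}-(\theta^{n-1}-1)\,\lam^{5n-2}.$$

Let $\theta=-1$. For odd $n$ the matrix is nilpotent. For even $n$ we have $u_1,u_2\in\{\log|\lam|,\frac57\log|\lam|\}$, so that $\Gamma_1=\T$ and $m_1=\frac27$. The limit along even $n$ is $\frac27\omega_1+\frac57\delta_0$. Thus a period $\tau>1$ is needed.

Next let $\theta$ be a number that is not a root of unity but satisfies $|\theta^{n-1}-1|<e^{-n^2}$ for infinitely many $n$. Along these $n$ the limit is $\delta_0$. Outside a set of density zero it is $\frac27\omega_1+\frac57\delta_0$. So the set $\mathcal E$ is needed as well.\smallskip

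Our second example is the simplest case of the mechanism in two variables. Starting from $N=1$, apply $\Mul_2$ until it fails, and remember the parity of the number of successes. If this number is odd, stop. If it is even, sweep the square and start again from $N=1$. The resulting integer symbol satisfies, for $n\ge2$,
$$\det(I-tT_n(f))=\begin{cases}1-t^{L_n},&\lfloor\log_2(n-1)\rfloor\text{ even},\\ 1,&\lfloor\log_2(n-1)\rfloor\text{ odd},\end{cases}$$
with $L_n=4n^2+O(n)$. Each time $n-1$ reaches a power of two, a fixed proportion of all eigenvalues moves from the origin to the unit circle, or back.

\end{document}
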